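\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\Gamma}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}
\title{\textsf{Stanley's $h$-vector conjecture for matroids of rank at most six}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the $h$-vector of a matroid of rank at most six is a pure $O$-sequence. Stanley conjectured this for all matroids in 1977, and it was known up to rank four. In rank five we show more: for any basis, the monomials can be chosen so that their supports follow the decomposition of the $h$-vector determined by that basis. The proofs are constructive and use no computer search.
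\end{abstract}

\section{\textsf{Introduction}}

\textbf{\textsf{Wider context of this work.}}
One of the oldest questions about matroids asks which sequences can count their independent sets by size. These numbers are best recorded in the \emph{$h$-polynomial}
\[
h(M)=\sum_{I \text{ independent}} t^{|I|}(1-t)^{r-|I|}=h_0+h_1t+\cdots+h_rt^r,
\]
where $r$ is the rank of $M$. Its coefficients count the bases of $M$ by internal activity \cite{Bjorner}. They form the $h$-vector of the independence complex and, by a theorem of Ardila, Castillo and Samper \cite{ACS}, of the external activity complex as well.

An \emph{order ideal} is a finite nonempty set of monomials closed under taking divisors. It is \emph{pure} if its maximal monomials have equal degrees, and its \emph{enumerator} is $\sum_m t^{\deg m}$. The coefficient sequences of enumerators of pure order ideals are the \emph{pure $O$-sequences}.

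\begin{conj}\cite{Stanley}\label{conj}
For every matroid $M$, the polynomial $h(M)$ is the enumerator of a pure order ideal.
\end{conj}

The known cases are mainly of two kinds.

$\bullet$ \emph{Special families.} These include cographic matroids \cite{Merino}, lattice path matroids \cite{Schweig}, cotransversal matroids \cite{OhCo}, paving matroids \cite{MNRV}, truncations \cite{CKV}, and matroids with a cycle system \cite{Cycle}.

$\bullet$ \emph{All matroids with a small parameter.} The conjecture holds in corank two and on at most nine elements \cite{DKK}, and when the last nonzero $h_i$ is at most five \cite{CKV}. It was proved in rank three by H\`a, Stokes and Zanello \cite{HSZ} and by De Loera, Kemper and Klee \cite{DKK}, and in rank four by Klee and Samper \cite{KS}. Oh \cite{Oh} recently gave a second proof in rank four. To our knowledge, rank five has been open.

\bigskip
\noindent\textbf{\textsf{Motivation for this work.}}
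Fix a basis $B$ of $M$. Klee and Samper \cite{KS} observed that
\begin{equation}\label{decomp}
h(M)=\sum_{T} t^{|T|}\,h\big((M/T)|B\big),
\end{equation}
where $T$ runs over the independent sets disjoint from $B$. They proposed to use one variable $x_i$ for each $i\notin B$, and to realize the term of $T$ by monomials with support $T$. They asked in addition that the restriction to the variables of each $T$ be pure. This reduces rank $r$ to matroids on $2r$ elements, which they checked by computer for $r\le4$.

We keep their decomposition, but we give up the purity of the restrictions; Section \ref{sec:example} shows why. It is enough for each monomial to have \emph{one} way of growing. We arrange this by giving a leading role to a few variables, and in rank six by choosing the basis with care.

\bigskip
\noindent\textbf{\textsf{Our results.}}
We do not settle Conjecture \ref{conj} in general. Our main result settles the next two ranks.

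\begin{theorem}\label{main}
The $h$-vector of every matroid of rank at most six is a pure $O$-sequence.
\end{theorem}

Up to rank five, any basis will do.

\begin{theorem}\label{five}
Let $M$ be a matroid of rank at most five without loops or coloops, and let $B$ be a basis. There is a pure order ideal in the variables $x_i$, $i\notin B$, all of whose supports are independent, such that for every independent $T$ disjoint from $B$ the monomials with support $T$ have enumerator $t^{|T|}h((M/T)|B)$.
\end{theorem}

This refinement allows us to glue order ideals, which we need in rank six.

\begin{theorem}\label{twosum}
Conjecture \ref{conj} holds for every $2$-sum of two connected matroids of rank at most five.
\end{theorem}

Section \ref{sec:background} reduces the problem to the construction of a compatible family of small order ideals, and Section \ref{sec:example} works out an example. Section \ref{sec:five} proves Theorems \ref{five} and \ref{twosum}. Section \ref{sec:ham} uses external activity to treat matroids of rank six with a spanning circuit, and Section \ref{sec:rest} completes the proof of Theorem \ref{main}. We close with some questions.

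\section{\textsf{Preliminaries}}\label{sec:background}

We follow \cite{Oxley} for matroid terminology. We write $[a]=1+t+\cdots+t^{a-1}$, and omit the braces around singletons.

\subsection{\textsf{Matroids}}

\noindent\textbf{\textsf{Basic definitions.}}
The \emph{nullity} of a set is its size minus its rank. The \emph{series classes} of a coloop-free matroid are the parallel classes of its dual. In nullity two, the circuits are exactly the complements of the series classes. A circuit is \emph{small} if it has at most two elements. The \emph{type} of a matroid of rank two is the list of sizes of its parallel classes, loops being ignored.

\medskip
\noindent\textbf{\textsf{Local matroids.}}
Deleting loops and coloops does not change $h(M)$, so assume $M$ has neither. Fix a basis $B$, and let $R$ be its complement. The letters $S,T,Q$ denote independent subsets of $R$; so do the words \emph{pair}, \emph{triple} and \emph{quadruple}.

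For $i\in R$ let $B_i\cup i$ be its fundamental circuit, where $B_i\subseteq B$. Put
\[
B_T=\bigcup_{i\in T}B_i,\qquad \G_T=(M/T)|B_T,\qquad d(T)=|B_T|-|T|.
\]
For $Y\subseteq B$ let $\nu_T(Y)$ be the nullity of $Y\cup T$ in $M$. Let $L_T$ be the set of loops of $\G_T$, and $\pi_T$ its number of $2$-element circuits. We say that $k\in T$ \emph{owns} the elements of
\[
P_k(T)=B_k-B_{T-k},
\]
and that $k$ is an \emph{owner} in $T$ if this set is nonempty. The owned elements form the ``unique union'' of \cite{Cycle,Oh}, restricted to $B$. The idea of charging such an element to the variable of its owner comes from those papers.

\begin{lem}\label{local}
Let $S\subseteq T$ and $Y\subseteq B$.
\begin{enumerate}
\item $\G_T$ is $(M/T)|B$ with its coloops deleted. It has nullity $|T|$ and rank $d(T)$.
\item For each circuit $D$ of $\G_T$ there is a unique $\sigma(D)\subseteq T$ such that $D\cup\sigma(D)$ is a circuit of $M$. It is nonempty, and $D$ is a circuit of $\G_S$ if and only if $\sigma(D)\subseteq S$.
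\item Each circuit of $\G_S$ is a union of circuits of $\G_T$, and $0\le\nu_T(Y)-\nu_S(Y)\le|T-S|$.
\item An element $k\in T$ lies on a circuit of $M$ inside $Y\cup T$ if and only if $k\in\sigma(D)$ for some circuit $D\subseteq Y$ of $\G_T$.
\item Let $k$ be an owner in $T$. A circuit $D$ of $\G_T$ contains $P_k(T)$ if $k\in\sigma(D)$, and avoids it otherwise. Moreover $\G_{T-k}=\G_T\backslash P_k(T)$.
\item If $Y\subseteq L_T$ is independent in $M/S$ and $|Y|=|T-S|$, then $\G_T\backslash Y=\G_S/(Y\cap B_S)$.
\end{enumerate}
\end{lem}

\begin{proof}
The coloops of $M|(B\cup T)$ are the elements of $B-B_T$, and contraction creates no coloops; this gives 1. Part 2 holds because $D\cup T$ has nullity one, and part 3 is a general property of contractions. For 4, let $S$ be the union of the sets $\sigma(D)$ with $D\subseteq Y$. Then $\nu_S(Y)=\nu_T(Y)$, so $T-S$ consists of coloops of $M|(Y\cup T)$. For 5, each $b\in P_k(T)$ forms a cocircuit $\{b,k\}$ of $M|(B\cup T)$. In 6 we have $\cl(S\cup Y)=\cl(T)$.
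\end{proof}

We will use this lemma constantly, often without comment.

\subsection{\textsf{Order ideals and the $h$-vector}}

\noindent\textbf{\textsf{Some formulas.}}
If $b$ is neither a loop nor a coloop of a matroid $\G$, then $h(\G)=h(\G\backslash b)+t\,h(\G/b)$. Iterating along a series class $G$ of a coloop-free $\G$ gives
\begin{equation}\label{series}
h(\G)=[\,|G|\,]\,h(\G\backslash G)+t^{|G|}h(\G/G),
\end{equation}
where the last term is omitted if $G$ is a circuit. Both minors are again coloop-free.

\begin{lem}\label{hfacts}
Let $\G$ be coloop-free of rank $d$, with $\pi$ circuits of size two and $\tau$ of size three.
\begin{enumerate}
\item $h_d\ge1$ and $h_d-h_{d-1}+h_{d-2}-\cdots\ge0$.
\item $h_1$ is the nullity minus the number of loops, and $h_2=\binom{h_1+1}{2}-\pi$.
\item If $\G$ is loopless of nullity three, then $h_3=10-3\pi+2\kappa-\tau$, where $\kappa$ is the number of $3$-sets of rank one.
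\end{enumerate}
\end{lem}

\begin{proof}
Part 1, a case of the Brown--Colbourn inequalities \cite{BC}, follows from \eqref{series} by induction. For the rest, delete the loops. If $n$ elements remain, then
\[
(1-t)^{n-d}h(\G)=\sum_I t^{|I|}(1-t)^{n-|I|}=1-\pi t^2+(2\kappa-\tau)t^3+\cdots. \qedhere
\]
\end{proof}

\noindent\textbf{\textsf{Staircases.}}
Let $\G$ be coloop-free of nullity two. List its series classes as $G_1,\dots,G_n$, with sizes $g_1,\dots,g_n$. To the circuit $D$ complementary to $G_a$ we attach the monomial
\[
m_D=x^{g_1+\cdots+g_{a-1}}\,y^{g_{a+1}+\cdots+g_n}
\]
of degree $|D|$. The \emph{staircase} of this list in the variables $(x,y)$ consists of the monomials divisible by no $m_D$. It is pure, the $m_D$ are the minimal monomials outside it, and its enumerator is $h(\G)$ by \eqref{series}. This is the known solution in corank two; see \cite{DKK,CKV}.

\medskip
\noindent\textbf{\textsf{Local systems.}}

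\begin{defi}
A \emph{local system} assigns to each $T$ an order ideal $\OO_T$ in the variables $x_i$, $i\in T$, so that:

(L1) $\OO_T$ is pure with enumerator $h(\G_T)$.

(L2) For $S\subseteq T$, every monomial of $\OO_T$ in the variables of $S$ lies in $\OO_S$.

\noindent For $k\in T$, we say that \emph{$(E_k)$ holds at $T$} if $\OO_{T-k}\subseteq\OO_T$.
\end{defi}

\begin{lem}\label{glue}
Suppose that in a local system, for every $S$ with $B_S\neq B$ there is $k\in R$ with $B_k\not\subseteq B_S$ such that $(E_k)$ holds at $S\cup k$. Then
\[
\OO=\Big\{\,m\prod_{i\in T}x_i \,:\, T\subseteq R \text{ independent},\ m\in\OO_T\Big\}
\]
is a pure order ideal with enumerator $h(M)$.
\end{lem}

\begin{proof}
Note that $B_k\not\subseteq B_S$ makes $S\cup k$ independent. By (L2), $\OO$ is an order ideal, and its enumerator is \eqref{decomp}. By (L1), each monomial with support $S$ divides one with support $S$ and degree $|B_S|$. If $B_S\ne B$, the latter can be multiplied by $x_k$. So the maximal monomials have degree $|B|$.
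\end{proof}

We build local systems by induction on $|T|$, starting from $\OO_\emptyset=\{1\}$ and $\OO_{i}=\{1,x_i,\dots,x_i^{|B_i|-1}\}$. A monomial in the variables of $T$ is \emph{excluded} at $T$ if it is not in $\OO_T$, and the minimal excluded monomials are the \emph{generators} at $T$. A monomial is \emph{inherited} at $T$ if it has a divisor excluded at a proper subset of $T$. Thus (L2) says that inherited monomials are excluded. Notice that
\begin{equation}\label{inherit}
\parbox{0.85\textwidth}{if $(E_k)$ holds at all proper subsets of $T$ containing $k$, then the inherited monomials not divisible by $x_k$ are exactly those excluded at $T-k$.}
\end{equation}

We call $i$ and $x_i$ \emph{dead} at $T$ if $x_i$ is excluded, and \emph{live} otherwise. A monomial is \emph{live} if its variables are, and \emph{mixed} if it involves two variables. \emph{Quadrics} and \emph{cubics} are monomials of degrees two and three. By Lemma \ref{hfacts}, there must be exactly $|L_T|$ dead variables and $\pi_T$ excluded live quadrics. When $d(T)\le1$, any choice of $|L_T|$ dead variables determines an $\OO_T$ satisfying (L1). Since $d(T-k)\le d(T)$ for an owner $k$, conditions (L2) and $(E_k)$ then concern only dead variables.

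\section{\textsf{Example}}\label{sec:example}

Consider the binary matroid of rank five on $\{1,\dots,8\}$ with basis $B=12345$ and
\[
B_6=2345,\qquad B_7=1345,\qquad B_8=1245.
\]
It is dual to the Fano plane with one point doubled, and its $h$-vector is $(1,3,6,10,12,8)$. Write $x,y,z$ for $x_6,x_7,x_8$. For each pair, the series classes of the local matroid have sizes $1,1,3$, and the two singletons are the owned elements. The matroid $\G_{678}$ has type $(3,2)$.

Suppose we ask for $(E_k)$ at every owner $k$. Then $\OO_{67}$ contains $x^3$ and $y^3$, and it has only two quadrics, so it excludes $xy$. In the same way $xz$ and $yz$ are excluded. But $\OO_{678}$ needs three variables and two quadrics, and two squares cannot make it pure. So some of these conditions must be dropped.

Table \ref{table} shows a local system which keeps both conditions at $67$, but drops $(E_8)$ at $68$ and $78$.

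\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$T$ & $h(\G_T)$ & list of class sizes & maximal monomials of $\OO_T$\\
\hline
$\emptyset$ & $1$ & & $1$\\
$6,\ 7,\ 8$ & $1+t+t^2+t^3$ & & $x^3,\ y^3,\ z^3$ respectively\\
$67$ & $1+2t+2t^2+2t^3$ & $(1,3,1)$ & $x^3,\ y^3$\\
$68$ & $1+2t+2t^2+2t^3$ & $(1,1,3)$ & $xz^2,\ z^3$\\
$78$ & $1+2t+2t^2+2t^3$ & $(1,1,3)$ & $yz^2,\ z^3$\\
$678$ & $1+3t+2t^2$ & & $xz,\ yz$\\
\hline
\end{tabular}
\caption{A local system.\label{table}}
\end{table}

Lemma \ref{glue} applies, and gives the pure order ideal with maximal monomials
\[
x^4y,\quad xy^4,\quad x^2z^3,\quad xz^4,\quad y^2z^3,\quad yz^4,\quad x^2yz^2,\quad xy^2z^2.
\]
The next section shows that this is the only kind of exception needed in rank five.

\section{\textsf{Rank five}}\label{sec:five}

Let $|B|\le5$. Order $R$ so that $|B_i|$ weakly decreases. If two different $4$-sets occur among the $B_i$, choose $p,q$ with $B_p\ne B_q$ of size four, and put them first among the elements with $|B_i|=4$. A pair $\{i,j\}$ is \emph{loose} if $|B_i|=|B_j|=4$ and it is not $\{p,q\}$. An owner $k$ in $T$ is a \emph{pivot} of $T$ if it forms no loose pair with an earlier element of $T$. A pivot of $T$ is also a pivot of each subset containing it.

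\begin{prop}\label{pivots}
There is a local system in which $(E_k)$ holds at $T$ for every pivot $k$ of $T$.
\end{prop}

\begin{proof}
\textbf{Step 1: Pairs.}
Let $S=\{i<j\}$ and $s=|B_S|$. Each of $P_i=P_i(S)$ and $P_j=P_j(S)$ is empty or a series class of $\G_S$, and $|P_i|\ge|P_j|$. List $P_i$ first, if it is nonempty. List $P_j$ last, if it is nonempty and $S$ is not loose. Put the other classes in the remaining positions by weakly increasing size. Let $\OO_S$ be the staircase in $(x_i,x_j)$.

The first class has size at least $|P_i|=s-|B_j|$, and the last has size at least $|P_j|=s-|B_i|$. This gives (L2), and equality gives the required conditions $(E_k)$. For a small circuit $D$ of $\G_S$ we have:
\begin{enumerate}
\item[(a)] If $\sigma(D)=\{k\}$, then $m_D=x_k^{|D|}$.
\item[(b)] If $k\in\sigma(D)$ is a pivot of $S$, then $x_k^{|P_k|}$ divides $m_D$.
\item[(c)] If $m_D=x_ix_j$, then the list of sizes is $(1,s-2,1)$, so some circuit of $\G_S$ contains exactly one element of $D$. If moreover $s=5$, then $S=\{p,q\}$.
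\end{enumerate}
In (a), $D=B_k$ and the pair is not loose. In (c), the list $(1,3,1)$ occurs only if $P_j$ was forced to be last, and then $|B_i|=|B_j|=4$. By (a), $m_D$ is the same in all pairs containing $\sigma(D)$.

\medskip
\noindent\textbf{Step 2: Dead variables in the presence of a pivot.}
Let $|T|\ge3$, and let $k$ be a pivot. Write $A(\cdot)$ for the set of dead elements. Apart from the loops of $\G_{T-k}$, the matroid $\G_T$ has at most one loop $b$, and then $P_k(T)=\{b\}$. Put $A(T)=A(T-k)\cup k$ if $b$ exists, and $A(T)=A(T-k)$ otherwise.

By $(E_k)$ and counting, $k$ is dead at a proper subset $S\ni k$ exactly when $b$ exists and $\sigma(b)\subseteq S$. With \eqref{inherit}, this shows that $A(T)$ contains the inherited variables. If there is a second pivot $k'$, then $k'\notin\sigma(b)$, so $A(T)$ is exactly the set of inherited variables. In particular $A(T)$ does not depend on the chosen pivot.

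If a pivot $k$ is dead, put $\OO_T=\OO_{T-k}$. When there is another pivot $k'$, every excluded monomial is inherited, so $(E_{k'})$ holds too.

\medskip
\noindent\textbf{Step 3: Dead variables at a triple without a pivot.}
The inherited variables are the $m_b$ for loops $b$ with $\sigma(b)\ne T$. We extend them to a set $A(T)$ of size $|L_T|$, with two provisos.

First, call $T=\{i,j,k\}$ a \emph{fork} if $\G_T$ has exactly two loops $b,b'$, with $\sigma(b)=\{i,j\}$, $\sigma(b')=\{i,k\}$ and $m_b=m_{b'}=x_i$. In a fork we take $A(T)=\{i,\min(j,k)\}$. By Step 2, a triple with a pivot is not a fork.

Second, suppose $|B_T|=5$ and $|L_T|=2$, so that $\G_T$ is the direct sum of two loops and a $3$-circuit $Z$. Call $v\in T$ \emph{blocked} if $x_v^2$ is inherited. We require $A(T)$ to contain the blocked elements, and we must check that this is possible. Call $v$ \emph{short} if $B_v\subseteq L_T$; otherwise $B_v\supseteq Z$. At most two elements are short. Unless both of its elements are short, a pair has exactly one small circuit, and so it blocks at most one element. If one of its elements is short, it blocks that one, by (a). If neither is short, the complement of the small circuit $D$ is a class which contains $Z$ and is not owned. Either this class is last, and $m_D$ is a power of the earlier variable, or it lies between two owned elements, and $m_D$ is mixed. It follows that at most two elements are blocked.

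In a fork as above with $j<k$, no element is short. The pairs containing $i$ block $i$, and the pair $\{j,k\}$ can only block $j$. So the two provisos are compatible.

\medskip
\noindent\textbf{Step 4: Quadrics at a triple.}
The triples that remain have $d(T)=2$ and no dead pivot. If $|L_T|=2$, put $\OO_T=\{1,x_v,x_v^2\}$ for the live element $v$. It is not blocked. Without a pivot this is Step 3; otherwise $v$ is the pivot, the other two elements are short, and the same analysis applies.

Now let $|L_T|\le1$. A $2$-circuit of a pair is still a circuit of $\G_T$. So the inherited live quadrics are among the $m_D$, for the $2$-circuits $D$ of $\G_T$ with $\sigma(D)\neq T$. We must extend them to $\pi_T$ excluded live quadrics, leaving a multiple of each live variable.

\smallskip
\emph{Suppose $T$ has a pivot $k$.} Among the live quadrics not divisible by $x_k$, exclude the $\pi_{T-k}$ that are excluded at $T-k$. It remains to exclude one multiple of $x_k$ for each $2$-circuit $D$ with $k\in\sigma(D)$. By (a), each inherited live multiple of $x_k$ is $m_D$ for such a circuit.

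If $k$ is the only pivot, choose the missing multiples freely, taking $x_k^2$ if $P_k(T)$ is a circuit. Suppose there is a second pivot $k'$. By inclusion--exclusion, the quadrics excluded at $T-k$ or $T-k'$ account for all $2$-circuits $D$ with $\{k,k'\}\not\subseteq\sigma(D)$. The only other possible $2$-circuit is $P_k(T)\cup P_{k'}(T)$, and we exclude $x_kx_{k'}$ exactly when this is a $2$-circuit. If it is not, $x_kx_{k'}$ is not inherited. If it is and the third element is also a pivot, then $x_kx_{k'}$ is inherited by (b). So (L2) and all the conditions $(E_k)$ hold.

For purity, note that $|P_k(T)|\le2$, since otherwise $\G_{T-k}$ has two loops. If $P_k(T)=\{b\}$, then $\OO_{T-k}$ is pure of degree two, and there are $h_1(\G_T/b)\ge1$ further quadrics, all divisible by $x_k$. If $|P_k(T)|=2$, then the only live multiple of $x_k$ that can be excluded is $x_k^2$, by (b) and our choice. So $x_kx_v\in\OO_T$ for every other live $v$.

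\smallskip
\emph{Suppose $T$ has no pivot.} It suffices to find at most $h_2(\G_T)$ live quadrics, none of them inherited, which together involve every live variable. We can then add more.

Let $|L_T|=1$. If $\pi_T\le1$, any choice works. Otherwise $\G_T$ has type $(2,2)$. Its circuits are disjoint, so by (c) the mixed live quadric is not inherited, and we take it.

Let $|L_T|=0$ and $h_2\ge3$. We only need that $x_i^2,x_ix_j,x_ix_k$ are not all inherited, for any labeling of $T$. If they were, $\G_T$ would have type $(3,1,1)$, and these would be the monomials of its three $2$-circuits $D_1,D_2,D_3$. Each $\sigma(D_a)$ lies in the union of the other two. Since $\sigma(D_2)=\{i,j\}$ and $\sigma(D_3)=\{i,k\}$, we get $j,k\in\sigma(D_1)$. Then $m_{D_1}$ cannot be $x_i^2$.

The last case is $|L_T|=0$ and type $(3,2)$, where $h_2=2$. We claim that at most one mixed quadric is inherited, so that we can take the other two. Let $m_D$ be mixed, coming from the pair $S$. By (c), $D$ lies in the parallel class $K$ of size three, and $B_S$ is $K$ or $B$. If $B_S=K$, then all three circuits in $K$ belong to $\G_S$, and no other pair gives a mixed quadric. If $B_S=B$, then $S=\{p,q\}$. The claim follows.

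\medskip
\noindent\textbf{Step 5: Larger sets.}
These have $d\le1$, and sets of size five have $d=0$. After Step 2, it remains to show that a quadruple $Q$ with $|L_Q|\le3$ inherits at most $|L_Q|$ variables.

Assign an element $a(b)\in\sigma(b)$ to each loop with $\sigma(b)\ne Q$. If $|\sigma(b)|\le2$, let $x_{a(b)}=m_b$. To the loops with $\sigma(b)$ equal to a given triple $T$, assign distinct elements of $A(T)$ that are not inherited at $T$. If a triple $T$ has at most two loops, $A(T)$ consists of their assigned elements, together with one extra element if $T$ is a fork.

If some triple has three loops, it contains all the sets $\sigma(b)$, and hence all inherited variables. Otherwise, each extra element comes from two loops with the same $a(b)$. So the bound could only fail if three loops share one element $i$ and form three forks. Their sets $\sigma(b)$ are then the three pairs containing $i$, and the last element of $Q-i$ is the extra element of no fork.
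\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
By Lemma \ref{glue} and Proposition \ref{pivots}, for each $S$ with $B_S\ne B$ we need an element $k\notin S$ which is a pivot of $S\cup k$. As $M$ has no coloops, there is $k$ with $B_k\not\subseteq B_S$. It can only fail if $|B_k|=4=|B_i|$ for some $i\in S$. Then $B_S=B_i$, the elements $p,q$ are defined, and one of $B_p,B_q$ differs from $B_S$. Neither $p$ nor $q$ forms a loose pair with an earlier element, so one of them works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twosum}]
Let $M$ be the $2$-sum of $M_1$ and $M_2$ along $e$. For $k=1,2$, apply Theorem \ref{five} to a basis of $M_k$ avoiding $e$. The resulting order ideal has the form
\[
\OO_k=\{x_e^am \,:\, m\in\OO_k^0,\ 0\le a\le c_k(m)\},
\]
where $\OO^0_k$ does not involve $x_e$. By \eqref{decomp}, $\OO_k^0$ has enumerator $\alpha_k=h(M_k\backslash e)$. Therefore $\sum_m t^{\deg m}[c_k(m)]$ equals $\beta_k=h(M_k/e)$. Let
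\[
\OO=\{x_e^am_1m_2 \,:\, m_k\in\OO_k^0,\ 0\le a<c_1(m_1)+c_2(m_2)\}.
\]
This order ideal consists of the monomials $u_1u_2/x_e$ with $u_k\in\OO_k$, so it is pure. Since $[c+c']=[c]+[c']-(1-t)[c][c']$, its enumerator is
\[
\beta_1\alpha_2+\alpha_1\beta_2-(1-t)\beta_1\beta_2.
\]
The independent sets of $M$ are the unions $I_1\cup I_2$ where each $I_k$ is independent in $M_k\backslash e$ and at least one is independent in $M_k/e$. By inclusion--exclusion, the enumerator is $h(M)$.
\end{proof}

\section{\textsf{Rank six: matroids with a spanning circuit}}\label{sec:ham}

From now on $|B|=6$. In this section we fix any linear order on $R$ and prove the following.

\begin{prop}\label{first}
There is a local system in which $(E_k)$ holds at $T$ whenever the first element $k$ of $T$ is an owner.
\end{prop}

This proves Conjecture \ref{conj} when $M$ has a spanning circuit. Write that circuit as $B\cup p$ and put $p$ first. Then $B_p=B$, and we can always take $k=p$ in Lemma \ref{glue}.

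\medskip
\noindent\textbf{\textsf{The standard ideal.}}
In degrees one and two we use a version of external activity. For $Y\subseteq B$ let
\[
\lambda_T(Y)=\{\,i\in T \,:\, i\in\cl(Y\cup\{j\in T:j>i\})\,\}.
\]
These are the elements $\min(C\cap T)$ for the circuits $C\subseteq Y\cup T$. The set $\lambda_T(Y)$ has size $\nu_T(Y)$, and it grows with $Y$ and with $T$. If $k=\min T$, then $\lambda_T(Y)-k=\lambda_{T-k}(Y)$.

Let $|T|\le4$, and let $X_T$ be the union of the small circuits of $\G_T$. Call $T$ \emph{exceptional} if $\G_T$ has rank two and type $(2,2,2)$, which forces $|T|=4$. In all other cases every circuit inside $X_T$ is small, and we define the \emph{standard ideal} $J_T$ to be generated by
\begin{itemize}
\item the variables $x_v$ with $v\in\lambda_T(L_T)$,
\item the squares $x_v^2$ with $v\in\lambda_T(X_T)$, and
\item for each parallel class $K$, the products $x_ux_v$ with distinct $u,v\in\lambda_T(L_T\cup K)-\lambda_T(L_T)$.
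\end{itemize}
For exceptional $T$, let $J_T$ be generated by the $J_S$ for $S\subsetneq T$ and by the squares $x^2_{\min\sigma(D)}$ for the three $2$-circuits $D$. We say $\OO_T$ is \emph{standard} if its excluded monomials of degree at most two are those of $J_T$.

\begin{lem}\label{standard}
Let $|T|\le4$ and $k=\min T$.
\begin{enumerate}
\item $J_S\subseteq J_T$ for $S\subseteq T$.
\item $J_T$ contains exactly $|L_T|$ variables, and at most $\pi_T$ quadrics in the other variables. Equality holds if $|T|\le3$ or $k$ is an owner.
\item If $k$ is an owner, the monomials of $J_T$ not divisible by $x_k$ are those of $J_{T-k}$.
\item If $d(T)=2$, some pure order ideal with enumerator $h(\G_T)$ is disjoint from $J_T$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume first that $T$ is not exceptional. A nontrivial parallel class of $\G_S$ lies in $L_T$ or in a parallel class of $\G_T$, which gives 1.

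A class $K$ accounts for $|K|-1$ live squares and $\binom{|K|-1}{2}$ products. Two classes can give the same product only in type $(3,3)$, where $|T|=4$. Even then the products differ if $k$ is an owner, since $x_k$ divides exactly one of them. This proves 2.

For 3, the set $\lambda_T(Y)-k=\lambda_{T-k}(Y)$ depends only on the circuits of $\G_{T-k}=\G_T\backslash P_k(T)$ inside $Y$. Apply this to $Y=L_T$, $X_T$ and $L_T\cup K$.

For 4, if there are at least three parallel classes, then $\nu_T(X_T)<|T|$. So some live variable divides no generator of $J_T$, and purity follows. In type $(a,2)$, some live variable occurs in no mixed generator, and it can be multiplied by every other live variable. In type $(3,3)$ we exclude the four squares and two of the six products, and any such choice is pure.

Now let $T$ be exceptional, with $2$-circuits $D_1,D_2,D_3$. Then $J_T$ is generated by squares, and we claim there are at most three. This is clear if one triple contains all the sets $\sigma(D_a)$. Otherwise the squares come from the elements $\min\sigma(D_a)$, and from one further element for any two sets $\sigma(D_a),\sigma(D_b)$ which lie in a triple and have the same minimum. To obtain four squares, all three sets must have the same minimum $i$, and any two must lie in a triple. Then $\sigma(D_a)=\{i,u_a\}$ with $u_1,u_2,u_3$ distinct. Eliminating $i$ shows that the further elements are the $\min(u_a,u_b)$, so the largest $u_a$ does not occur. This proves the claim.

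Excluding any three squares gives 4. If $k$ is an owner, the three squares are $x_k^2$ and the two in $J_{T-k}$, which gives 2 and 3.
\end{proof}

\noindent\textbf{\textsf{Pairs.}}
For $S=\{i<j\}$, list $P_i(S)$ first if it is nonempty, followed by the other series classes in weakly increasing size. We call the resulting staircase in $(x_i,x_j)$ \emph{sorted}.

\begin{lem}\label{pairs}
The sorted staircase satisfies (L1), (L2), and the following.
\begin{enumerate}
\item[(S1)] It is standard, and $(E_i)$ holds if $i$ is an owner.
\item[(S2)] If $x_v^3$ is excluded, then $v\in\lambda_S(Y)$, where either $Y$ is a circuit of $\G_S$ of size at most three, or $Y=B_S$ and all circuits of $\G_S$ have size at most three.
\item[(S3)] If there is a mixed cubic generator, all series classes have size at most two. Moreover, either $|B_S|=4$, or $|B_S|=5$, the generator is $x_ix_j^2$, $|B_j|\ge4$ and $x_j^3\in\OO_S$.
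\end{enumerate}
\end{lem}

\begin{proof}
Conditions (L2) and $(E_i)$ hold as in Step 1 above. The least excluded power of $x_i$ has as its degree the least size of a circuit $D$ with $i\in\sigma(D)$. If $P_i(S)\neq\emptyset$, then $B_j$ is a circuit, and the least excluded power of $x_j$ has degree $|B_j|$. Otherwise $B_j=B_S$, and that degree is the largest size of a circuit. Since $j\in\lambda_S(Y)$ exactly when $B_j\subseteq Y$, this gives (S2), and shows that the pure powers in $J_S$ are excluded. If $x_ix_j$ is a generator of $J_S$, then $d(S)=1$. So $J_S$ is excluded, and (S1) follows by counting.

A mixed cubic generator comes from a class $G_a$ with $1<a<n$ and $g_a=|B_S|-3$. Then $g_n\ge g_a$ and $g_1+g_n\le3$. So $|B_S|=4$, or the list of sizes is $(1,2,2)$. This gives (S3).
\end{proof}

\noindent\textbf{\textsf{Triples.}}
We state the next lemma in the generality needed for Section \ref{sec:rest}.

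\begin{lem}\label{triples}
Let $T$ be a triple with $B_T=B$, and let $k=\min T$. Suppose each pair $S\subset T$ carries a staircase which satisfies (L2) and (S1)--(S3), and is sorted if $B_S\ne B$. Then there is a standard $\OO_T$ satisfying (L1) and (L2), and satisfying $(E_k)$ if $k$ is an owner.
\end{lem}

\begin{proof}
Write $\G=\G_T$, a matroid of rank three, and $\lambda=\lambda_T$. Lemma \ref{standard} takes care of degrees at most two, so we must choose the cubics. In particular $(E_k)$ needs attention only when $|P_k(T)|=1$, because otherwise $d(T-k)\le2$.

\medskip
\noindent\textbf{Case 1: $\G$ has two loops.} The other elements form a $4$-circuit. Let $v\notin\lambda(L_T)$ and $\OO_T=\{1,x_v,x_v^2,x_v^3\}$. The circuits of size at most three of any pair lie in $L_T$, so $x_v^3$ is not inherited, by (S2). If $k$ owns one element, that element is a loop, and $\OO_T=\OO_{T-k}$.

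\medskip
\noindent\textbf{Case 2: $\G$ has one loop $b$.} Let $\lambda(b)=\{a\}$, and let $u<v$ be the other elements of $T$. The matroid $\G'=\G\backslash b$ has nullity two and five elements. For each of its circuits $D$, the set $\lambda(D\cup b)$ is $\{a,v\}$ if $B_v\subseteq D\cup b$, and $\{a,u\}$ otherwise. (If $a>v$, then $a$ is parallel to $b$ in $M$.) The set $B-B_v-b$ is empty or a series class of $\G'$. List it first if it is nonempty, followed by the other classes in weakly increasing size. Let $\OO_T$ be the staircase in $(x_u,x_v)$. Then
\begin{equation}\label{power}
x_w^{|D|}\notin\OO_T \quad\text{whenever}\quad \lambda(D\cup b)=\{a,w\}.
\end{equation}
As $\G'$ has at most one $2$-circuit, $\OO_T$ is standard.

By Lemma \ref{local}.6, $B_{\{u,v\}}\supseteq B-b$. If equality holds, then $\OO_T=\OO_{\{u,v\}}$. If not, this pair has no mixed cubic generator, by (S3).

Next suppose $x_w^3$ is excluded at a pair $S$, for $w\in\{u,v\}$, and take $Y$ as in (S2). If $Y\cup b\ne B$, then $Y-b$ is a single circuit of $\G'$ of size at most three, and \eqref{power} applies. If $Y\cup b=B$, then $|B_S|\ge5$ and all circuits of $\G_S$ have size at most three. So $\G_S$ has two series classes, of sizes $2,3$ or $3,3$. By Lemma \ref{local}.6 the classes of $\G'$ have sizes $2,3$, and $\OO_T$ contains neither cube. This proves (L2).

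If $k=a$ is an owner, then $P_k(T)=\{b\}$ and $\OO_T=\OO_{\{u,v\}}$. If $k=u$ is an owner, then $\G_{T-k}$ consists of $b$ and a circuit $D$ with $B_v\subseteq D\cup b$. So $\OO_{T-k}=\{1,\dots,x_v^{|D|-1}\}\subseteq\OO_T$.

\medskip
\noindent\textbf{Case 3: $\G$ is loopless, with a parallel class $K$ of size at least three.} As there are no coloops, $|K|=3$ and $Z=B-K$ lies in a series class. Let $\lambda(K)=\{u,v\}$ and $T=\{u,v,w\}$. The standard quadrics that remain are $x_ux_w,x_vx_w,x_w^2$. Take the cubics $x_ux_w^2$ and $x_vx_w^2$, and also $x_w^3$ if $Z$ is independent. This is the right number, by Lemma \ref{hfacts}.3.

A pair with $|B_S|\ge4$ has $Z$ inside one series class, so there are no mixed cubic generators, by (S3). If $Z$ is independent, all circuits of size at most three of the pairs lie in $K$, so $x_w^3$ is not inherited, by (S2).

If $k$ owns one element, that element is in $K$, and we may assume $k=u$. The cubics of $\OO_{T-k}$ are among $x_vx_w^2$ and $x_w^3$. If $Z$ is a circuit, $\G_{T-k}$ has series classes of sizes $2,3$, and only $x_vx_w^2$ occurs. So $(E_k)$ holds.

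\medskip
\noindent\textbf{Case 4: $\G$ is loopless, and its parallel classes have size at most two.} Now $J_T$ is generated by $\pi=\pi_T$ squares. Call a cubic \emph{admissible} if it is neither in $J_T$ nor inherited. The product $x_T$ of the three variables is admissible. If $\pi=3$, we take this one cubic, and no element of $T$ owns exactly one element. So let $\pi\le2$.

\smallskip
\emph{There are at least $h_3(\G)$ admissible cubics.} By Lemma \ref{hfacts}.3, we must show that the pairs have at most $\tau$ distinct cubic generators outside $J_T$. Each pair has as many cubic generators as $3$-circuits, and these are circuits of $\G$. A circuit is counted by two pairs only if it is a set $B_v$ of size three with $\sigma(B_v)=\{v\}$. In that case both pairs exclude $x_v^3$.

Let $\pi\le1$. The two pairs cannot both exclude $x_v^2$, as this would require two different $2$-circuits. So either $x_v^3$ is a generator at both pairs, or it is a generator at one and lies in $J_T$. Both possibilities compensate for the double count. Let $\pi=2$, with $x_w^2\notin J_T$. Only the two pairs containing $w$ have cubic generators outside $J_T$. Only $B_w$ can be counted by both, and then $x_w^3$ is a generator at both.

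\smallskip
\emph{Each square $x_v^2\notin J_T$ divides an admissible cubic.} Suppose not. Then $x_ux_v^2$ is a generator at $\{u,v\}$ for both $u\ne v$, and one of these pairs $S$ excludes $x_v^3$. By (S3), $|B_S|=4$. The other pair $S'$ has $|B_{S'}|=4$ and $|B_v|\ge3$, or $|B_{S'}|=5$ and $|B_v|\ge4$. Hence $|B_T|\le|B_S|+|B_{S'}|-|B_v|\le5$, a contradiction.

\smallskip
So $x_T$ and $3-\pi$ other admissible cubics are together divisible by all quadrics outside $J_T$. Lemma \ref{hfacts} gives $h_3\ge h_2-2=4-\pi$, and we can complete this set to $h_3$ admissible cubics.

If $k$ owns a single element $b$, we choose more carefully. By \eqref{inherit}, the admissible cubics not divisible by $x_k$ are the $h_3(\G\backslash b)$ cubics of $\OO_{T-k}$. We take them all. At least $h_2(\G/b)\ge1$ admissible cubics remain, and we take exactly that many, including $x_T$. If $x_k^2\notin J_T$, we also include a multiple of $x_k^2$. There is room for it, because then $h_1(\G/b)=h_2(\G)-h_2(\G\backslash b)=3$, and so $h_2(\G/b)\ge2$.
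\end{proof}

\begin{proof}[Proof of Proposition \ref{first}]
Use sorted staircases for pairs, and Lemma \ref{triples} for triples with $d(T)=3$. For triples and quadruples with $d(T)=2$ use Lemma \ref{standard}. For the remaining sets, $d(T)\le1$ and we let $\lambda_T(L_T)$ be the dead set. All triples are standard, so (L2) and $(E_k)$ follow from Lemma \ref{standard} and the properties of $\lambda$.
\end{proof}

\section{\textsf{Rank six: the general case}}\label{sec:rest}

Both $h$-polynomials and pure order ideals multiply under direct sums, so we may assume that $M$ is connected. If its simplification is not $3$-connected, $M$ is a $2$-sum of two connected matroids whose ranks are at least two and add up to seven. Theorem \ref{twosum} then applies.

So in this section \emph{the simplification of $M$ is $3$-connected, and $M$ has no circuit of size seven.} We replace the spanning circuit by a spanning set of nullity two, starting from the following result of Lemos and Oxley.

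\begin{theorem}\cite{LO}\label{circ}
Every $3$-connected matroid of rank at least six has a circuit with at least six elements.
\end{theorem}

\subsection{\textsf{Choosing the basis}}

A \emph{frame} is a spanning $8$-set $W$ such that $M|W$ has no coloops. Its series classes have size at least two, because their complements are circuits. The \emph{shape} of $W$ is the list of their sizes.

\begin{lem}\label{frame}
$M$ has a frame of shape $(4,2,2)$ or $(2,2,2,2)$.
\end{lem}

\begin{proof}
Let $C$ be a $6$-circuit. The complement of the hyperplane $\cl(C)$ has rank at least three, by $3$-connectivity. Choose independent elements $e_1,e_2,e_3$ in it. Then $C$ with any two of them is a frame in which these two form a series class, and $C$ splits into at least two classes. If the lemma fails, $C$ splits into two classes of size three in each of these frames.

Let $N$ be the dual of $M|(C\cup\{e_1,e_2,e_3\})$. It has rank three, and $C$ spans it. For each $a$, two lines of $N$ through $e_a$ cover $C$, with three elements of $C$ on each. Choose such lines $Y_1\cup e_1$ and $Y_2\cup e_2$ with $|Y_1\cap Y_2|\ge2$. Both $Y_1\cap Y_2$ and $C-(Y_1\cup Y_2)$ are intersections of two lines, so they are parallel classes of $N$. If $Y_1=Y_2$, then $C$ has rank two in $N$, which is false. So both classes have size two. The line through $e_3$ and $Y_1\cap Y_2$ contains no other element of $Y_1\cup Y_2$. It therefore contains two or four elements of $C$, a contradiction.
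\end{proof}

Choose such a frame $W$, of shape $(4,2,2)$ if possible. Let $\{q,b_0\}$ be a series class of size two, let $p$ lie in a largest remaining class, and let $B=W-\{p,q\}$. This is a basis, and $B_p=B-b_0$. The series classes of $\G_{\{p,q\}}$ are
\[
P,\ U_1,\ \{b_0\}\ \text{ of sizes } 3,2,1,\qquad\text{or}\qquad P,\ U_1,\ U_2,\ \{b_0\}\ \text{ of sizes } 1,2,2,1,
\]
where $P=B-B_q$. Consequently
\begin{equation}\label{pq}
\parbox{0.85\textwidth}{$\G_{\{p,q\}}$ has no small circuits, its only possible $3$-circuit is $B_q$, and all of its circuits of size at most four contain $b_0$.}
\end{equation}

Order $R$ starting with $p<q$. We write $\lambda'$ and $J'$ for the objects defined by the \emph{swapped} order, in which $p$ and $q$ trade places.

A small circuit $D$ is \emph{entangled} if $p,q\in\sigma(D)$. A set $Y\subseteq B$ is \emph{tied} at $T$ if some circuit of $M$ in $Y\cup T$ contains $p$, and each such circuit contains both or neither of $p,q$. If $Y$ is not tied, then $\lambda_T(Y)=\lambda'_T(Y)$; if in addition it contains an entangled circuit, then $p,q\in\lambda_T(Y)$. By Lemma \ref{local}.4, a triple with no entangled circuit has $J_T=J'_T$.

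\begin{lem}\label{thin}
Let $W$ have shape $(2,2,2,2)$, and let $D$ be an entangled circuit of a triple $T=\{p,q,i\}$. Then $D\ne\{b_0\}$. If $D=\{b_0,b\}$ with $b\in U_1$, then $q\in\lambda_T(B-U_2)$.
\end{lem}

\begin{proof}
Let $N$ be the dual of $M|(W\cup i)$. It has rank three. Its lines are complements of circuits of $M$, so each has at least three elements. Write $P=\{c\}$. The lines through $i$ are $\{i,p,c\}$, $i\cup U_1$, $i\cup U_2$ and $\{i,q,b_0\}$. Also $B-D$ is a line.

Suppose $D=\{b_0\}$. The lines $B-D$ and $\{i,p,c\}$ meet only in $c$, so $c$ has no parallel element, and the remaining line through $c$ is $\{c,q,b_0\}$. Then $(W\cup i)-c$ is a frame of shape $(4,2,2)$, contrary to our choice of $W$.

Suppose $D=\{b_0,b\}$ and $U_1=\{b,b'\}$. The lines $B-D$ and $i\cup U_1$ meet only in $b'$. The three elements off these lines must lie on one line $\{b',p,q,b_0\}$. Now $U_2$ is a parallel class of $N$, and $p$ is not parallel to $q$. So the line through $U_2$ and $p$ misses $q$. Its complement is a circuit of $M$ containing $q$ and avoiding $U_2\cup p$.
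\end{proof}

\subsection{\textsf{The local system}}

\begin{prop}\label{two}
There is a local system in which $(E_p)$ holds wherever $p$ is an owner, and $(E_q)$ holds wherever $q$ is an owner.
\end{prop}

For sets that do not contain both $p$ and $q$, we use the construction of Section \ref{sec:ham}. Every other set $T$ has $B_T=B$, and there $q$ can only own $b_0$.

\medskip
\noindent\textbf{\textsf{Dead variables.}}
The dead set at $T$ will be $A(T)=\lambda_T(L_T)$, with one exception. If $b_0\in L_T$, the element $q$ owns $b_0$ in $\sigma(b_0)$, and $q\notin\lambda_T(L_T)$, then
\[
A(T)=\lambda_T(L_T-b_0)\cup q .
\]
The exception forces $p\in\sigma(b_0)$, so it does not occur when $p$ is an owner in $T$.

We have $A(S)\subseteq A(T)$ for $S\subseteq T$. Indeed, if the exception occurs at $S$, then $q\in A(T)$; and if it occurs at $T$ but not at $S$, then $b_0\notin L_S$. Also $A(T)-k=A(T-k)$ when $k\in\{p,q\}$ is an owner. For $k=p$ this holds because $p$ is first. For $k=q$ both sides equal $\lambda_T(L_T-b_0)$. This settles the sets with $|T|\ge5$, since they have $d(T)\le1$.

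\medskip
\noindent\textbf{\textsf{The pair $\{p,q\}$.}}
Take the staircase in $(x_p,x_q)$ with $P$ first and $\{b_0\}$ last. It satisfies $(E_p)$ and $(E_q)$. Its only possible generator of degree at most three is $x_q^3$, when $|B_q|=3$. So it satisfies (S1)--(S3) for both orders.

\medskip
\noindent\textbf{\textsf{Triples.}}

\begin{lem}\label{pqtriple}
For each triple $T=\{p,q,i\}$ there is an $\OO_T$ as required in Proposition \ref{two}, with dead set $A(T)$. If it is not standard, then $q$ is an owner, exactly one small circuit $D$ contains $b_0$, and $D$ is entangled. In that case all generators of degree at most two come from the pairs, except for
\[
m_T=\begin{cases}x_px_q&\text{if $p$ is an owner,}\\ x_q^{|D|}&\text{otherwise.}\end{cases}
\]
If $q$ is an owner, $\OO_T$ is standard for the swapped order, except in the case $m_T=x_px_q$.
\end{lem}

\begin{proof}
If $q$ is not an owner, apply Lemma \ref{triples}. So let $q$ be an owner.

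Suppose $p$ does not own exactly one element. Apply Lemma \ref{triples} with the swapped order. An entangled circuit contains $P_p(T)\cup b_0$. If $p$ owns two or more elements, there is no such circuit, so $J_T=J'_T$. Then $(E_p)$ follows from Lemma \ref{standard}.3, as $d(T-p)\le2$.

If $p$ owns nothing, it remains to describe the generators. When two small circuits contain $b_0$, their union is a $3$-set of nullity two, which is $B_q$ by \eqref{pq}. No set containing $B_q$ is tied, nor is any set avoiding $b_0$, so $J_T=J'_T$. When exactly one small circuit $D$ contains $b_0$, the ideal $J'_T$ is generated by $J_{\{p,i\}}$ and $x_q^{|D|}$. It equals $J_T$ unless $D$ is entangled.

Now suppose $P_p(T)=\{b\}$. We have $\OO_{\{p,i\}}\cap\OO_{\{q,i\}}=\OO_i$, and sorting independent sets gives
\[
h(\G_T)=h(\G_{\{p,i\}})+h(\G_{\{q,i\}})-h(\G_i)+t^2h(\G_T/\{b,b_0\}).
\]
The last term is omitted if $\{b,b_0\}$ is dependent. In that case let $\OO_T=\OO_{\{p,i\}}\cup\OO_{\{q,i\}}$.

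Otherwise $\G''=\G_T/\{b,b_0\}$ has rank one. We add to this union $x_px_q$ and $h_1(\G'')\ge1$ cubics $x_px_qx_v$ that are not inherited. To see that there are enough, note that the pairs have no mixed quadric generators, and $\{p,q\}$ has no mixed cubic generator. So $x_px_qx_v$ is inherited only if $v=p$ and $b$ has a parallel element, or $v=q$ and $b_0$ has a parallel element, or $v=i$ and $\G_T$ has a loop. These three events give distinct loops of $\G''$, and $h_1(\G'')$ is three minus its number of loops.

In both cases (L1), (L2), $(E_p)$ and $(E_q)$ hold. If $\{b,b_0\}$ is a circuit, it is entangled and $m_T=x_px_q$. No other small circuit then contains $b_0$, because $b\notin B_q$. If it is not a circuit, there is no entangled circuit. Then $\OO_T$ is standard, by Lemma \ref{standard}.3 for both orders and by counting.

In all cases, the description of the generators shows that the dead set is $A(T)$.
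\end{proof}

\noindent\textbf{\textsf{Quadruples.}}
The next lemma lets us make room for one nonstandard quadric.

\begin{lem}\label{swap}
Fix either of the two orders, and use it to define $\lambda$ and $J$. Let $T$ be a triple in a quadruple $Q$, and let $D$ be an entangled circuit of $\G_T$ which is a $2$-circuit of $\G_Q$. Let $m$ be $x_p^2$, $x_q^2$ or, if $b_0\in D$, possibly $x_px_q$. Then there is a pure order ideal with enumerator $h(\G_Q)$ and dead set $\lambda_Q(L_Q)$ which excludes $m$, and excludes $J_S$ for every proper subset $S\ne T$ of $Q$.

If $p$ is first and is an owner in $Q$, and $m=x_px_q$, it can be chosen to contain $\OO_{Q-p}$.
\end{lem}

\begin{proof}
Write $Q=\{f<g<i<j\}$, so that $\{f,g\}=\{p,q\}$, and drop the subscript $Q$. If $m\in J$, use Lemma \ref{standard}. So assume $m\notin J$. Let $K$ be the parallel class containing $D$. Then $L\cup K$ is tied, for otherwise $p,q\in\lambda(L\cup K)$ and $m\in J$.

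\medskip
\noindent\textbf{Case 1: $K=D$.} Take the generators in the three-part definition of the standard ideal, with $X-K$ in place of $X$. They include $\pi-1$ live quadrics. The ideal they generate contains each required $J_S$, since $D$ is not a circuit of $\G_S$. Exclude them, together with $m$. If $m$ is already among them, $Q$ is exceptional, and we exclude a third square instead.

There are at least three parallel classes. Otherwise all squares lie in $J$, so $m=x_px_q$ and $b_0\in D$; also no other circuit meets $D$. This is impossible, because $B_p=B-b_0$ is a union of circuits. It follows that $\nu(X-K)\le2$. So two variables divide no generator, except possibly the last quadric that we excluded. Every live variable can be multiplied by one of the two, and the order ideal is pure.

If $p$ is an owner, then $P_p(Q)\subset D$, and the generators taken at first are those of $J_{Q-p}$. This gives the last claim.

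\medskip
\noindent\textbf{Case 2: $|K|\ge3$.} Let $V=\lambda(L\cup K)-\lambda(L)$; it does not contain $g$. We look for a product $m'$ of two elements of $V$ which no $J_S$ obtains from a subset of $K$.

Suppose $K'\subseteq K$ is a parallel class of size at least three in $\G_S$, where $S\ne T$. If one of its circuits is entangled, then $p,q\in S$, and $K'\supseteq B_q$ by \eqref{pq}. This is impossible, as $L\cup K$ is tied. So all its circuits have $\sigma\subseteq\{i,j\}$, and $K'$ contributes only $x_ix_j$. Moreover $D\not\subseteq K'$, so $|K|=4$ and $\G_Q$ has no loops. Thus, if $f$ is live, we may take $m'=x_fx_v$ for any $v\in V-f$. If $f$ is dead, then $V=\{i,j\}$, there is no such $K'$, and we take $m'=x_ix_j$.

In the list of generators of $J$, replace the product $m'$ contributed by $K$ with $m$. This excludes exactly $\pi$ live quadrics. In type $(3,3)$ purity is automatic, as in Lemma \ref{standard}. In the other types only $K$ contributes products. If $m=x_g^2$, then $x_g$ can be multiplied by every other live variable. If $m=x_fx_g$, then $x_g$ can be multiplied by every live variable other than $x_f$ and $x_g$, while $x_f$ divides $m'$. The case $m=x_f^2$ does not arise, since $x_f^2\in J$.

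In the situation of the last claim we changed only multiples of $x_p$, so Lemma \ref{standard}.3 applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
It remains to construct $\OO_Q$, with dead set $A(Q)$, for $Q=\{p,q,i,j\}$. As $d(Q)=2$, only inherited monomials of degree at most two matter. We drop the subscript $Q$.

\medskip
\noindent\textbf{Case 1: $q$ is an owner in $Q$.} If $b_0$ is a loop, put $\OO_Q=\OO_{Q-q}$. If $p$ is also an owner, then $p\notin\sigma(b_0)$, so $q$ is dead at $Q-p$ and $\OO_{Q-p}\subseteq\OO_{\{i,j\}}\subseteq\OO_Q$.

Otherwise let $K$ be the parallel class of $b_0$, possibly a singleton. For a set $V$ of $|K|-1$ live elements, put
\[
\OO_Q=\OO_{Q-q}\cup\{x_q\}\cup\{x_qx_v : v\in Q \text{ live},\ v\notin V\}.
\]
This is pure, with enumerator $h(\G_Q\backslash b_0)+t\,h(\G_Q/b_0)$, and it satisfies $(E_q)$. For (L2), $V$ must contain the set $V_0$ of live $v$ such that $x_qx_v$ is inherited. If $K=\{b_0\}$, then $V_0$ is empty.

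If $L\cup K$ is not tied, take $V=\lambda(L\cup K)-\lambda(L)$. It is the same for both orders, so it contains $V_0$ by Lemma \ref{pqtriple}. If $p$ is an owner, then $x_qx_v\in J_{Q-p}$ for all $v\in V-p$, which gives $(E_p)$.

If $L\cup K$ is tied, all $|K|-1$ small circuits through $b_0$ are entangled. By \eqref{pq}, each belongs to at most one triple. A triple has one quadric generator divisible by $x_q$ for each such circuit, so $|V_0|\le|K|-1$, and we can choose $V\supseteq V_0$. If $p$ is an owner, these circuits all contain $P_p(Q)$, so $|K|=2$ and $V_0\subseteq\{p\}$. Here $p$ is live, since a loop $b$ with $p\in\sigma(b)$ would have $q\in\sigma(b)$ too. We take $V=\{p\}$, and $(E_p)$ holds.

\medskip
\noindent\textbf{Case 2: $q$ is not an owner in $Q$.} Say $b_0\in B_j$. Then all triples in $Q$ are standard, except possibly $T=\{p,q,i\}$. If $T$ is standard, or if $m_T\in J$, use Lemma \ref{standard}. So assume $m_T\notin J$, and let $D\ni b_0$ be as in Lemma \ref{pqtriple}. If $D$ is a $2$-circuit of $\G_Q$, apply Lemma \ref{swap} with the original order. It gives $(E_p)$, since an owner in $Q$ is an owner in $T$.

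We are left with $D\subseteq L$. Then $p\in\lambda(L)$, so $m_T=x_q^{|D|}$ and $p$ is not an owner. Also $L$ is tied, so $B_q\not\subseteq L$. If $|L|=3$, then $B-L$ is a circuit of $\G_Q$ and lies in a series class of $\G_{\{p,q\}}$. This forces $L=B_q$, which is impossible. So $|L|\le2$.

\smallskip
\emph{Let $L=\{b_0,b\}$.} By Lemma \ref{local}.6, the loopless matroid $\G_Q\backslash L$ equals $\G_{\{p,q\}}/L$. Its series classes are those of $\G_{\{p,q\}}$ with $L$ removed. So either it has type $(2,2)$, or $W$ has shape $(2,2,2,2)$ and, up to symmetry, $b\in U_1$.

In the second case $X=B-U_2$. Lemma \ref{thin} gives $D=L$ and $q\in\lambda(X)$, so $m_T\in J$, contrary to our assumption. In the first case all squares lie in $J$, so $m_T=x_q$. Let $u,v$ be the elements outside $A(Q)$, and put $\OO_Q=\{1,x_u,x_v,x_ux_v\}$. No triple has a parallel class of size three, and $m_T$ is not mixed. So $x_ux_v$ is not inherited.

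\smallskip
\emph{Let $L=\{b_0\}$.} Then $A(Q)=\{q\}=\lambda'(L)$. All triples are standard for the swapped order, except possibly $T'=\{p,q,j\}$. No small circuit of $\G_{T'}$ contains $b_0$, because $\sigma(b_0)=T$ and $\G_Q$ has no other loop. The union of two small circuits of $\G_{T'}$ would contain a circuit of $\G_{\{p,q\}}$, and hence $b_0$, by \eqref{pq}. So $\G_{T'}$ has at most one small circuit, and this is a $2$-circuit of $\G_Q$. If it exists and is entangled, $J_{T'}$ is generated by $x_p^2$, and we apply Lemma \ref{swap} to $T'$ with the swapped order. Otherwise $J_{T'}=J'_{T'}$, and we apply Lemma \ref{standard} with the swapped order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Delete the loops and coloops. By Theorem \ref{five}, Proposition \ref{first} and the reductions at the start of this section, we may use the basis and the local system of Proposition \ref{two}. Let $B_S\neq B$. If $B_p\not\subseteq B_S$, then $p$ is an owner in $S\cup p$. Otherwise $B_S=B-b_0$, and $q$ is an owner in $S\cup q$. Lemma \ref{glue} completes the proof.
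\end{proof}

\section{\textsf{Questions}}

\begin{itemize}
\item Does every matroid without loops or coloops have \emph{some} basis for which the conclusion of Theorem \ref{five} holds? We have shown this in rank six when the simplification is $3$-connected. What is the least rank in which it fails for a particular basis?
\item The standard ideal treats degrees one and two by a single rule based on external activity. Is there a similar rule in degree three? In rank seven, cubics are inherited from triples to quadruples, so the free choices in Lemma \ref{triples} would have to be coordinated.
\item Conjecture \ref{conj} remains open in corank three. There only one triple occurs, but its local matroid has unbounded rank. Can the three staircases always be ordered so that they admit a pure order ideal at the triple?
\end{itemize}

\end{document}
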